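\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand*\Real{\mathbb R}
\newcommand*\Realnn{\mathbb R_{\ge 0}}
\newcommand*\Int{\mathbb Z}
\newcommand*\Nat{\mathbb N}
\newcommand*\M{\mathcal M}
\newcommand*\Pre{\mathsf{Pre}}
\newenvironment{proofapp}[1]{\par\medskip\noindent\textbf{Proof of #1.}\quad}{\qed}

\begin{document}

\title{Energy Problems Are Polynomial in Dimension One and Undecidable in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Energy Problems in Dimensions One and Two}
\institute{}
\maketitle

\begin{abstract}
\'Esik, Fahrenberg, Legay and Quaas showed that reachability and B\"uchi acceptance are decidable in exponential time for energy automata whose energy functions are piecewise affine with slopes at least~$1$. We solve both problems in strongly polynomial time, and for all monotone piecewise affine functions. We also show that neither monotonicity nor the restriction to one energy variable can be dropped. With two variables, both problems are undecidable even for affine functions with slopes at least~$1$.
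\end{abstract}

\section{Introduction}

An \emph{energy problem} asks whether a system can reach a goal, or keep performing a task forever, without exhausting a resource. The \emph{energy automata} of \'Esik, Fahrenberg, Legay and Quaas~\cite{EFLQ13} model such systems by attaching to each transition a function from the old energy level to the new one. Their theory assumes that every such function satisfies
\begin{equation}\label{eq:slope}\tag{$\ast$}
  f(y)-f(x)\ge y-x\qquad\text{for all $x\le y$ in its domain.}
\end{equation}
For piecewise affine functions with this property, they decide reachability and B\"uchi acceptance in exponential time \cite[Thm.~5]{EFLQ13}. They leave open the case of \emph{flat} functions, which are increasing but may violate~\eqref{eq:slope}.

As an example, take a battery of capacity $10$ which charges more slowly as it fills. A charging step is $x\mapsto x/2+5$, and a job is $x\mapsto x-k$, available when $x\ge k$. If $k<10$, then infinitely many jobs can be done, although the number of charging steps per job is unbounded as $k$ approaches $10$. If $k=10$, then only finitely many can be done. Under~\eqref{eq:slope}, a loop which gains energy once can be iterated to gain any amount. Here the iteration has a finite limit, and it matters that the limit is not attained.

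In this paper we determine where the piecewise affine problems are decidable, and show that they are easy there.
\begin{itemize}
\item With one energy variable, reachability and B\"uchi acceptance can be solved in \emph{strongly polynomial time} for all monotone piecewise affine functions (Theorems~\ref{th:reach} and~\ref{th:buchi}). Slopes below $1$, constant pieces and jumps are all allowed, and the algorithm computes the exact set of sufficient initial energies.
\item With two energy variables, both problems are \emph{undecidable}, even for affine functions which satisfy~\eqref{eq:slope} (Theorem~\ref{th:two}). The undecidability result of \cite[Thm.~7]{EFLQ13} needs four variables and flat functions.
\end{itemize}

\smallskip\noindent\textit{Structure of the Paper.}\quad
Section~\ref{se:aut} defines the model. Section~\ref{se:acc} develops an accelerated backward search, which Section~\ref{se:dec} applies to reachability and B\"uchi acceptance. Section~\ref{se:multi} treats higher dimensions. The proofs of all lemmas are in the appendix.

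\smallskip\noindent\textit{Related Work.}\quad
The algebraic theory of~\cite{EFLQ13} is developed further in~\cite{EFLQ17}; we know of no improvement of its exponential bound. Polynomial algorithms are known for additive updates, also when the energy is capped at a weak upper bound~\cite{BFLMS08,DFS}. These updates are monotone and piecewise affine, hence covered here. The monotone games of~\cite{LB25} require a well-founded energy domain, which excludes the example above. Fixed points of monotone maps on graphs are studied, without algorithms, in~\cite{Ger26}.

Our algorithm borrows two ideas. Bounding a variable through short closed walks comes from linear inequalities with two variables each~\cite{AS80,Meg83}. Charging the work to the finitely many changes of regime of a monotone iteration is familiar from interval analysis~\cite{GLR09}.

In higher dimensions, reachability is decidable for \emph{integer} piecewise affine functions \cite[Thm.~6]{EFLQ13}, so our lower bound has to use denominators. It concerns a single rational register with affine updates, which two complementary energy variables simulate. This doubling is standard, cf.~\cite{EFLQ13,HH14}. Reachability for one affine register is PSPACE-complete over the integers~\cite{FGH13,JK20}; the rational case, without control states, is stated as open in~\cite{JK20}.

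We view a run as depositing terms which later have to cancel, as is done for wreath products and Baumslag--Solitar groups in~\cite{LSZ15,CCZ20}. Quartz, Shevchenko, De Sterck and Liu~\cite{QSDL26} recently proved mortality of $2\times2$ integer matrices undecidable, also detecting errors through primes in denominators. Their encoding uses fractional linear maps, whereas we need affine maps with slopes at least $1$ and a bounded register.

\section{Energy Automata}\label{se:aut}

\begin{definition}
A partial function $f:\Realnn\to\Realnn$ is \emph{monotone} if, whenever $x\le y$ and $f(x)$ is defined, $f(y)$ is defined and $f(x)\le f(y)$. It is \emph{piecewise affine} if there are rational \emph{break points} $0=b_0<\dots<b_k$ such that each $f(b_j)$ is rational or undefined, and on each of the intervals $(b_0,b_1),\dots,(b_k,\infty)$ the function is either undefined or affine with rational coefficients. The class of monotone piecewise affine functions is denoted $\M$.
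\end{definition}

The class $\M$ contains all piecewise affine energy functions of~\cite{EFLQ13}, flat or not. An affine expression such as $x\mapsto ax+b$, used as a label, is understood to be defined where its value is non-negative.

\begin{definition}
An \emph{energy automaton} of dimension $d$ is a pair $(S,T)$ of finite sets, with $T\subseteq S\times\M^d\times S$.
\end{definition}

A \emph{global state} is a pair $(s,x)\in S\times\Realnn^d$. A transition $(s,f,s')$ leads from $(s,x)$ to $(s',f(x))$, where $f$ acts componentwise and all components must be defined. A \emph{run} is a finite or infinite sequence of such steps. For a finite path $\pi$ of transitions, $f_\pi$ is the composite of its labels. By monotonicity, a path which can be followed from some energy can be followed from any larger one, with results at least as large.

Both problems below take as input an energy automaton, a set $F\subseteq S$, and a global state $(s_0,x_0)$ with rational $x_0$. Numbers are written in binary.

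\begin{problem}[Reachability]\label{pb:reach}
Is there a finite run from $(s_0,x_0)$ to a state of $F$?
\end{problem}

\begin{problem}[B\"uchi acceptance]\label{pb:buchi}
Is there an \emph{accepting} run from $(s_0,x_0)$, that is, an infinite one with infinitely many visits to $F$?
\end{problem}

An algorithm is \emph{strongly polynomial} if its number of arithmetic operations and comparisons is polynomial in the number of states, transitions and break points, and all numbers it handles have polynomial bit length. We use the following result of~\cite{DKNOV24}: linear programs with at most two variables per inequality can be solved in strongly polynomial time. For ordinary polynomial time, any polynomial algorithm for linear programming will do instead.

\section{The Acceleration of Energy Functions}\label{se:acc}

In this section and the next, $(S,T)$ has dimension one and $n=|S|$.

A \emph{ray} is a subset of $\Realnn$ of the form $\emptyset$, $[y,\infty)$ or $(y,\infty)$, with $\inf\emptyset=\infty$. Preimages of rays under monotone functions are rays. A \emph{region} is a set $U$ of global states for which each $U_s=\{x\mid(s,x)\in U\}$ is a ray. It is \emph{rational} if each $\inf U_s$ is rational or $\infty$, and \emph{stable} if $f^{-1}(U_{s'})\subseteq U_s$ for all $(s,f,s')\in T$. Let $\Pre(U)$ be the set of global states from which a finite, possibly empty, run leads into $U$. This is the least stable region containing $U$.

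Let $P$ consist of $0$, the break points of all labels, and the values and one-sided limits of each label at its own break points. A \emph{cell} is a connected component of $\Realnn\setminus P$. On a cell, every label is affine or undefined.

\begin{lemma}\label{le:cell}
For every label $f$ and cell $J$, one of the following holds.
\begin{enumerate}
\item[(a)] The ray $f^{-1}(V)$ is the same for all rays $V$ with $\inf V\in J$.
\item[(b)] There is an affine map $g:\Real\to\Real$ of positive slope, inverse to a piece of $f$, with $f^{-1}([y,\infty))=[g(y),\infty)$ and $f^{-1}((y,\infty))=(g(y),\infty)$ for all $y\in J$.
\end{enumerate}
\end{lemma}

Two rays have the same \emph{type} if they are equal or their infima lie in the same cell. A growing ray changes its type at most $3|P|$ times. As long as no type changes, backward search is governed by affine maps, which we now collect.

Given a region $U$, write $u_s=\inf U_s$. Call $s$ \emph{active} if $u_s$ lies in a cell; denote that cell by $J_s$ and its left endpoint by $p_s$. Let $H$ be the graph on the active states whose edges are the transitions $e=(s,f,s')$ for which $f$ and $J_{s'}$ fall under~(b), and let $g_e$ be the corresponding map. For a walk $w=e_1\cdots e_k$ in $H$, put $g_w=g_{e_1}\circ\dots\circ g_{e_k}$. This map carries a threshold at the end of $w$ back to its start. For active $t$, define
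\begin{align*}
\ell_t&=\max\{g_w^{-1}(p_s)\mid w\text{ a walk in $H$ from some $s$ to $t$},\ 0\le|w|\le n\},\\
C_t&=\{y\in\Real\mid g_w(y)\ge y\text{ for all closed walks $w$ at $t$ in $H$ with }1\le|w|\le n\},\\
k_t&=\sup\{y\in C_t\mid y\le u_t\}\qquad(\sup\emptyset=-\infty).
\end{align*}
Thus $\ell_t\ge p_t$ is the threshold at which some state gets pushed out of its cell, and $k_t$ is the threshold at which short cycles stop helping. The set $C_t$ is defined by finitely many affine inequalities, so it is a closed interval, possibly empty.

We use two operations on regions, each applied to all states simultaneously.
\begin{itemize}
\item \emph{Relaxation} adds $f^{-1}(U_{s'})$ to $U_s$, for every $(s,f,s')\in T$.
\item \emph{Acceleration} adds the ray $(\max(\ell_t,k_t),\infty)$ to $U_t$, for every active $t$.
\end{itemize}
A \emph{round} is one acceleration followed by $n+1$ relaxations.

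\begin{lemma}\label{le:sound}
Each operation turns a region $U$ into a region $U'$ with $U\subseteq U'\subseteq\Pre(U)$.
\end{lemma}

\begin{lemma}\label{le:progress}
If no ray changes its type during three consecutive rounds, then the region is stable after the third.
\end{lemma}

\begin{lemma}\label{le:cost}
Starting from a rational region, any polynomial number of rounds can be carried out in strongly polynomial time, and the result is rational.
\end{lemma}

\section{Decidability in Polynomial Time}\label{se:dec}

\begin{theorem}\label{th:reach}
In dimension one, $\Pre(U)$ is rational for every rational region $U$ and can be computed in strongly polynomial time. Hence Problem~\ref{pb:reach} is decidable in strongly polynomial time.
\end{theorem}

\begin{proof}
Perform $3(3n|P|+1)$ rounds, starting from $U$. Types change at most $3n|P|$ times in total, so some three consecutive rounds contain no change. By Lemma~\ref{le:progress} the region is then stable, and by Lemma~\ref{le:sound} it equals $\Pre(U)$ from then on. Lemma~\ref{le:cost} bounds the cost. For Problem~\ref{pb:reach}, take $U=F\times\Realnn$. \qed
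\end{proof}

For B\"uchi acceptance it is not enough to evaluate cycles at the supremum of the reachable energies, as the criterion of \cite[Thm.~3]{EFLQ13} does. If a non-accepting loop $x\mapsto x+1$ is followed by an accepting loop $x\mapsto x-1$, then that supremum is $\infty$ and is preserved by the second loop, but there is no accepting run. We instead test a short list of rays.

Let $t\in S$ and let $V$ be a non-empty ray. Call $(t,V)$ \emph{recurrent} if from every $(t,x)$ with $x\in V$ there is a finite run which takes a transition out of a state of $F$ and ends in $\{t\}\times V$. Concatenating such runs gives an accepting run from every element of $\{t\}\times V$.

The \emph{final slope} of a label is its slope on the unbounded cell; labels which are nowhere defined may be discarded. For each $t$ which lies on a cycle, choose a closed path $\sigma_t$ at $t$, of length between $1$ and $n$, whose product of final slopes is largest. If this product exceeds $1$, choose a rational $K_t\ge0$ such that $f_{\sigma_t}(x)\ge x+1$ for all $x\ge K_t$. We define two regions.
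\begin{enumerate}
\item $W=\Pre(U)$, where $U$ is the union of the sets $\{t\}\times V$ over all recurrent pairs $(t,V)$ in which $V$ is $[p,\infty)$ or $(p,\infty)$ for some $p\in P$, or $V=[K_t,\infty)$.
\item $W'=\Pre(U')$, where $U'$ is the union of $W$ and the sets $\{t\}\times V$ over all recurrent pairs $(t,V)$ with $V=[\inf W_t,\infty)$.
\end{enumerate}
An \emph{accepting cycle} is a non-empty closed path through a state of $F$.

\begin{lemma}\label{le:lasso}
Every accepting run meets $W$, or visits a global state $(s,x')$ such that $f_\pi(x)\ge x$ for some $x\le x'$ and some accepting cycle $\pi$ at $s$.
\end{lemma}

\begin{lemma}\label{le:slide}
If $\pi$ is an accepting cycle at $s$ and $f_\pi(x)\ge x$, then $(s,x)\in W'$.
\end{lemma}

\begin{theorem}\label{th:buchi}
In dimension one, the global states which have an accepting run form a rational region, which can be computed in strongly polynomial time. Hence Problem~\ref{pb:buchi} is decidable in strongly polynomial time.
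\end{theorem}

\begin{proof}
Every element of $W'$ has an accepting run, by the definition of recurrence. Conversely, every accepting run meets the region $W'$ by Lemmas~\ref{le:lasso} and~\ref{le:slide}, and hence starts in it, as $W'$ is stable.

It remains to compute $W'$. The paths $\sigma_t$ are found by dynamic programming over the length, since final slopes are non-negative. To find $K_t$, require that all energies along $\sigma_t$ exceed $\max P$ and that the last is at least $x+1$. These are at most $n+2$ affine inequalities in $x$, each giving a lower bound on $x$.

To test whether $(t,V)$ is recurrent, use the automaton on $S\times\{0,1\}$ whose extra bit is set, and stays set, once a transition leaves a state of $F$. Compute $\Pre(\{(t,1)\}\times V)$ there and check that its ray at $(t,0)$ contains $V$. Altogether, Theorem~\ref{th:reach} is applied $O(n|P|)$ times, and outputs are fed back as inputs only to a constant depth. \qed
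\end{proof}

Both algorithms are static in the sense of~\cite{EFLQ13}: once the region is computed, each initial energy is handled by one comparison. The conclusion of the arXiv version of~\cite{EFLQ13} also mentions PSPACE-hardness of the piecewise affine problems, without proof. By the theorems above, this cannot hold unless $\text{PTIME}=\text{PSPACE}$.

\section{Multi-dimensional Energy Automata}\label{se:multi}

We now prove undecidability in dimension two. A \emph{test machine} is a finite graph with an initial and a final state, whose edges carry instructions $\mathsf{inc}_\tau$, $\mathsf{dec}_\tau$ or $\mathsf{zero}_\tau$, for $\tau\in\{1,2\}$. Its two counters range over $\Int$ and start at $0$, and $\mathsf{zero}_\tau$ can be executed only when counter $\tau$ is $0$. The following is a form of Minsky's theorem~\cite{Min67}.

\begin{lemma}\label{le:minsky}
It is undecidable whether a test machine can reach its final state. This holds even for machines which, if they can reach it, can do so with both counters equal to $0$.
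\end{lemma}

We encode such a machine by a regular language whose letters are \emph{moves}, which are rationals in $(0,\frac12]$, and \emph{deposits} $[d]$, with $d$ rational. The \emph{weight} of a word is the product of its moves. An occurrence of $[d]$ contributes the \emph{term} $d\cdot\omega$, where $\omega$ is the weight of the preceding prefix. The \emph{value} of a word is the sum of its terms.

For a prime $p$, let $v_p$ be the $p$-adic valuation, and call $x$ \emph{$p$-integral} if $v_p(x)\ge0$. A rational is \emph{dyadic} if it is $p$-integral for all odd primes $p$. Recall that if exactly one summand has least valuation, then this is the valuation of the sum. So a dyadic value forces terms to cancel.

Our words consist of three passes. Pass $0$ guesses a computation and deposits a term at each claimed zero test. Pass $\tau\in\{1,2\}$ can deposit the opposite terms, but only where counter $\tau$ is zero. The obstacle is that weights must keep decreasing, which is what~\eqref{eq:slope} will amount to. The later passes are therefore scaled by factors $\mu$ and $\mu^2$ which the word can influence. We add terms summing to a multiple of $(1-\mu)^2$. These force $\mu$ to be $p$-adically close to $1$, and their sum has even valuation, so it cannot cancel errors, which will have odd valuation.

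Fix distinct primes $p_1,\dots,p_4,q_1,\dots,q_6,r_1,\dots,r_6\ge5$, and let $\bar p,\bar q,\bar r$ be the products of the three families. Let $E$ be a positive multiple of $4$ and of all $q_i-1$ and $r_i-1$. Put $\gamma_i=p_i$ for $i\le4$, $\gamma_5=\bar p^{\,2}$ and $\gamma_6=1$. For $1\le i\le6$, define the moves
\[
L_i=\Big(\frac{q_i}{2^c\gamma_i}\Big)^{E},\qquad
A_i=\Big(\frac{\gamma_i r_i}{2^cq_i}\Big)^{E},\qquad
D_i=\Big(\frac{q_i}{2^c\gamma_i r_i}\Big)^{E},
\]
with the integer $c$ so large that all are at most $\frac12$. Note that $A_iD_i=2^{-2cE}$.

Let $\Theta$ be the word $A_1A_2A_3A_4$. Let $\mathcal B_0$ be the set of label sequences of paths from the initial to the final state in the graph of the machine, after the substitution
\[
\mathsf{inc}_\tau\mapsto A_{2\tau-1},\qquad \mathsf{dec}_\tau\mapsto A_{2\tau},\qquad \mathsf{zero}_\tau\mapsto[\bar p^{\,2\tau-1}]\,\Theta .
\]
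These paths need not respect the zero tests. Further, let
\[
\mathcal B_1=\{A_1A_2,\ A_3,\ A_4,\ [-\bar p]\,\Theta\}^*,\qquad
\mathcal B_2=\{A_1,\ A_2,\ A_3A_4,\ [-\bar p^{\,3}]\,\Theta\}^* .
\]
With $(c_0,c_1,c_2)=(1,-2,1)$, \emph{pass} $j$ is the language
\[
\Pi_j=[c_j/\bar r]\ \{A_5,A_6\}^*\ \mathcal B_j\ [1/\bar q].
\]
Its first deposit is its \emph{marker}, its last deposit is its \emph{top}, and the factor from $\mathcal B_j$ is its \emph{body}. With $\Delta=\{D_1,\dots,D_6\}^*$, the full language is
\[
\mathcal L=[-3/\bar q]\ \{L_1L_5,\,L_2L_5,\,L_3L_5,\,L_4L_5,\,L_6\}^*\ \Pi_0\ \Delta\ \Pi_1\ \Delta\ \Pi_2 .
\]
For a word of $\mathcal L$, let $n_i$ be the number of occurrences of $L_i$, so that $n_5=n_1+\dots+n_4$. The word is \emph{balanced} if, for every $i$, each pass contains $A_i$ exactly $n_i$ times and each of the two factors from $\Delta$ contains $D_i$ exactly $n_i$ times.

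\begin{lemma}\label{le:balance}
A word of $\mathcal L$ is balanced if, and only if, its value is $q_i$-integral and $r_i$-integral for all $i$.
\end{lemma}

\begin{proposition}\label{pr:dyadic}
A machine as in Lemma~\ref{le:minsky} can reach its final state if, and only if, some word of $\mathcal L$ has a dyadic value.
\end{proposition}

\begin{proof}
We first compute the value of a balanced word. Put
\[
\mu=2^{-2cE(n_1+\dots+n_6)},\qquad \omega=\prod_{i=1}^6L_i^{n_i},\qquad \omega'=\omega A_5^{n_5}A_6^{n_6}.
\]
The weight is $\omega\mu^j$ at the marker of pass $j$ and $\omega'\mu^j$ at the start of its body. For $i\le4$ we have $v_{p_i}(\omega)=-E(n_i+2n_5)$ and $v_{p_i}(\omega')=-En_i$. The marker terms sum to
\[
M=\omega(1-\mu)^2/\bar r ,
\]
and $v_{p_i}(M)$ is even or $\infty$. The first term of the word and the three top terms are $p_i$-integral.

The \emph{place} of a deposit in a body is the vector $e\in\Nat^4$ which counts the earlier moves $A_1,\dots,A_4$ in that body. A deposit $[\pm\bar p^{\,2\tau-1}]$ at place $e$ in pass $j$ contributes $\pm\mu^jt(\tau,e)$, where
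\[
t(\tau,e)=\bar p^{\,2\tau-1}\omega'A_1^{e_1}\cdots A_4^{e_4},\qquad
v_{p_i}(t(\tau,e))=-E(n_i-e_i)+2\tau-1 .
\]
Each such deposit is followed by $\Theta$, and $4$ divides $E$. Hence, for every $i\le4$:
\begin{enumerate}
\item[(i)] the valuation $v_{p_i}(t(\tau,e))$ is negative and at least $-En_i$;
\item[(ii)] it is congruent to $2\tau-1$ modulo $4$;
\item[(iii)] it increases strictly from one deposit to the next within a body.
\end{enumerate}
Let $S_j$ be the sum of the numbers $\pm t(\tau,e)$ from the body of pass $j$. Up to a summand which is $p_i$-integral for all $i$, the value of the word is
\begin{equation}\label{eq:value}
M+S_0+\mu S_1+\mu^2S_2 .
\end{equation}

\emph{Suppose that some word has a dyadic value.} It is balanced by Lemma~\ref{le:balance}. Fix $i\le4$ and write $v=v_{p_i}$. As \eqref{eq:value} is $p_i$-integral, (i) gives $v(M)\ge-En_i$. Therefore
\[
2v(1-\mu)\ge -En_i+E(n_i+2n_5)=2En_5\ge2En_i .
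\]
By (i) again, $(\mu-1)S_1$ and $(\mu^2-1)S_2$ are $p_i$-integral. Hence so is $M+S_0+S_1+S_2$, and this holds for each $i\le4$.

Cancel every summand $t(\tau,e)$ of $S_0$ against the summand $-t(\tau,e)$ of $S_\tau$ with the same place, if there is one. Assume that some summands remain, and let $m$ be their least valuation at $p_i$. It is negative and odd, so $m\ne v(M)$. If only one remaining summand had valuation $m$, then $M+S_0+S_1+S_2$ would have valuation $\min(m,v(M))<0$. So at least two have valuation $m$.

By (iii), only the first remaining summand of each body can have valuation $m$. By (ii), those of $S_1$ and $S_2$ cannot both have it. Thus $S_0$ has a first remaining summand $t(\tau,e)$, of valuation $m$. By (ii) once more, the other summand of valuation $m$ is the first remaining summand $-t(\tau,e')$ of $S_\tau$. This gives $e_i=e_i'$. The two summands do not depend on $i$, so $e=e'$, and they should have been cancelled. This is a contradiction.

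So the place $e$ of each instruction $\mathsf{zero}_\tau$ in pass $0$ is also a place in pass $\tau$. By the form of $\mathcal B_\tau$, we have $e_{2\tau-1}=e_{2\tau}$. But $e_{2\tau-1}-e_{2\tau}$ is the value of counter $\tau$ at that instruction. All zero tests are therefore correct, and the machine reaches its final state.

\emph{Conversely, suppose that the machine reaches its final state.} Take a computation which ends with both counters $0$ as the body of pass $0$. It determines $n_1,\dots,n_5$, with $n_1=n_2$ and $n_3=n_4$.

For $\tau\in\{1,2\}$, consider the places of the instructions $\mathsf{zero}_\tau$. Each exceeds the previous one by at least $1$ in every coordinate, and $(n_1,\dots,n_4)$ exceeds the last one in the same way. In all these vectors, coordinates $2\tau-1$ and $2\tau$ agree. Hence some word of $\mathcal B_\tau$ has its deposits at exactly these places and contains each $A_i$, $i\le4$, exactly $n_i$ times. With these bodies, $S_0+S_1+S_2=0$.

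Choose $n_6$ so that $n_1+\dots+n_6$ is a multiple of the order of $2$ modulo $\bar p^{\,3En_5}$, and complete the bodies to a balanced word. For $i\le4$ we get $v_{p_i}(1-\mu)\ge3En_5$. Then $M$, $(\mu-1)S_1$ and $(\mu^2-1)S_2$ are $p_i$-integral, and so is~\eqref{eq:value}. Lemma~\ref{le:balance} handles the primes $q_i$ and $r_i$, and no other odd prime occurs in a denominator. The value is dyadic. \qed
\end{proof}

A register can guess a dyadic number without using a slope below $1$.

\begin{lemma}\label{le:guess}
Let $B\ge2$. The maps $x\mapsto x\pm1$ and $x\mapsto\frac32x+d$, for $d\in\{-1,0,1\}$, generate only dyadic numbers from $0$. Every dyadic number in $[-B,B]$ can be generated from $0$ without leaving $[-B,B]$.
\end{lemma}

\begin{theorem}\label{th:two}
Problems~\ref{pb:reach} and~\ref{pb:buchi} are undecidable in every dimension $d\ge2$. This holds even if all labels come from a fixed finite set of affine functions which satisfy~\eqref{eq:slope}.
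\end{theorem}

\begin{proof}
Given a test machine, we first build an automaton with one rational register $x$, initially $0$. Its initial state has the maps of Lemma~\ref{le:guess} as loops. From there it enters a finite automaton for $\mathcal L$, in which a move $\lambda$ acts as $x\mapsto x/\lambda$ and a deposit $[d]$ as $x\mapsto x-d$. All slopes are at least $1$.

If the second stage is entered with $x=z$, then after a prefix of weight $\omega$ and value $V$ the register holds $(z-V)/\omega$. So it ends at $0$ exactly when $z$ is the value of the word read. By Lemma~\ref{le:guess} and Proposition~\ref{pr:dyadic}, a run which completes a word of $\mathcal L$ with $x=0$ exists only if the machine can reach its final state.

Conversely, if the machine can, take a word with dyadic value $z$. When it is read from $x=z$, the register always equals the sum of the remaining terms divided by the current weight. At most $8$ deposits occur consecutively, each has $|d|\le\bar p^{\,3}$, and each move is at most $\frac12$. So $|x|\le B:=16\bar p^{\,3}$ throughout, and by Lemma~\ref{le:guess} the first stage can produce $z$ within the same bound.

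Now represent $x$ by the energies $(X,Y)=(B+x,B-x)$, initially $(B,B)$. An update $x\mapsto ax+b$ becomes
\[
X\mapsto aX+(1-a)B+b,\qquad Y\mapsto aY+(1-a)B-b .
\]
Both functions satisfy~\eqref{eq:slope}, and they are both defined exactly when the new register value lies in $[-B,B]$. From each final state of the automaton for $\mathcal L$, add a transition $(X,Y)\mapsto(X-B,Y-B)$ to a new state, which is the only state in $F$ and carries an identity loop. This transition is enabled exactly when $x=0$. Both problems thus have a positive answer if, and only if, the machine can reach its final state.

The labels do not depend on the machine. For $d>2$, let the other components carry the identity. \qed
\end{proof}

\begin{corollary}
In dimension one, Problems~\ref{pb:reach} and~\ref{pb:buchi} become undecidable if one non-monotone piecewise affine label is admitted. They are also undecidable for affine labels satisfying~\eqref{eq:slope} if runs must stay below a given upper bound.
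\end{corollary}

\begin{proof}
Keep only the variable $X$ in the construction above; it remains to test $X=B$ at the end. For the first claim, use $X\mapsto\max(0,1-|X-B|)$ followed by $X\mapsto X-1$. For the second, require $X\le2B$ throughout and use $X\mapsto X+B$ followed by $X\mapsto X-2B$. \qed
\end{proof}

\section{Conclusion}

For piecewise affine energy automata, the complexity of reachability and B\"uchi acceptance is decided by the dimension, and condition~\eqref{eq:slope} plays no role. In dimension one, monotonicity is enough for a strongly polynomial algorithm. From dimension two on, both problems are undecidable even under~\eqref{eq:slope}.

We have not settled the special case $F=S$ of Problem~\ref{pb:buchi} in dimension two, which asks only for an infinite run. The automata of Theorem~\ref{th:two} always have such runs, since they can guess forever. By the same encoding $(B+x,B-x)$, this case contains the target discounted-sum problem~\cite{BHO15}, whose decidability is open.

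\appendix
\section*{Appendix: Proofs}

\begin{proofapp}{Lemma~\ref{le:cell}}
The values of $f$ at its break points lie in $P$. The image of each open piece is a point of $P$ or an open interval with endpoints in $P\cup\{\infty\}$. So $J$ either misses the range of $f$ or lies in the image of one piece of positive slope.

In the first case, if $\inf V\in J$, then $f(x)\in V$ holds exactly when $f(x)$ lies above all of $J$. This gives~(a). In the second case, let $g$ be the inverse of that piece, extended to $\Real$. For $y\in J$, the point $g(y)$ is interior to an interval on which $f$ increases strictly, and $f(g(y))=y$. Monotonicity gives~(b).
\end{proofapp}

\begin{proofapp}{Lemma~\ref{le:sound}}
The claim is clear for relaxation. For acceleration, let $r_s=\inf\Pre(U)_s\le u_s$. We have to show that $r_t\le\max(\ell_t,k_t)$ for active $t$. We first prove that for every edge $e=(s,f,s')$ of $H$,
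\begin{equation}\label{eq:edge}
y\ge\max(r_{s'},p_{s'})\quad\text{implies}\quad r_s\le g_e(y).
\end{equation}
If $y'\in J_{s'}$ and $y'\ge r_{s'}$, then $(y',\infty)\subseteq\Pre(U)_{s'}$, so $r_s\le g_e(y')$ by Lemma~\ref{le:cell}(b). If $y\ge u_{s'}$, take $y'=u_{s'}$ and use that $g_e$ is increasing. Otherwise let $y'$ decrease to $y$ within $(y,u_{s'}]\subseteq J_{s'}$. This proves~\eqref{eq:edge}.

Suppose that $r_t>\max(\ell_t,k_t)$. Since $k_t<r_t\le u_t$, we have $r_t\notin C_t$. So $g_w(r_t)<r_t$ for a closed walk $w$ at $t$ of length at most $n$. If $w'$ is a suffix of $w$ starting at $s'$, then $g_{w'}(r_t)\ge g_{w'}(\ell_t)\ge p_{s'}$ by the definition of $\ell_t$. Induction on $|w'|$ using~\eqref{eq:edge} now gives $r_{s'}\le g_{w'}(r_t)$. For $w'=w$ this says $r_t\le g_w(r_t)$, a contradiction.
\end{proofapp}

\begin{proofapp}{Lemma~\ref{le:progress}}
During the three rounds, the active states, their cells, $H$, $\ell_t$ and $C_t$ stay fixed, and the rays of inactive states do not change.

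Consider one of the three accelerations. It replaces $u_t$ by $u_t'=\min(u_t,\max(\ell_t,k_t))$. Write $\ell_t=g_w^{-1}(p_s)$ with $|w|\le n$. If $u_t'\le\ell_t$, then the following relaxations would give $\inf U_s\le g_w(u_t')\le p_s$, which is a change of type. So $u_t'>\ell_t$, and hence $u_t'=k_t\in C_t$.

Let $a_t$ be the infimum of $U_t$ after the acceleration of the second round, and $b_t\le a_t$ its infimum at the end of that round. Then $a_t\in C_t$, and the third acceleration exhibits a point of $C_t$ which is at most $b_t$. As $C_t$ is an interval,
\begin{equation}\label{eq:interval}
[b_t,a_t]\subseteq C_t\qquad\text{for every active $t$.}
\end{equation}
In particular the third acceleration changes nothing.

After the first round, transitions outside $H$ have no effect. Indeed, such a transition $(s,f,s')$ either has an inactive source, whose ray does not change, or its preimage $f^{-1}(U_{s'})$ is constant throughout and was added in the first round. So in the second and third rounds, a relaxation acts on infima by replacing $u_s$ with the minimum of $u_s$ and all $g_e(u_{s'})$, for $e$ an edge of $H$ from $s$ to $s'$. After $j$ relaxations of the second round, $\inf U_s$ is thus the least $g_w(a_t)$ over walks $w$ in $H$ from $s$ to any $t$ with $|w|\le j$.

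Let $w$ be such a walk of length $n+1$. Write $w=w_1w_2w_3$, where $w_2$ is closed at some $t'$ and $1\le|w_2|\le n$. Put $y=g_{w_3}(a_t)$ and $y'=\min(y,a_{t'})$. Since $y\ge b_{t'}$, \eqref{eq:interval} gives $y'\in C_{t'}$, so $g_{w_2}(y)\ge g_{w_2}(y')\ge y'$. Therefore
\[
g_w(a_t)\ge g_{w_1}(y')=\min\big(g_{w_1w_3}(a_t),\,g_{w_1}(a_{t'})\big),
\]
and both walks on the right have length at most $n$. So the last relaxation of the second round changes no infimum, and neither does any relaxation of the third.

A relaxation in the third round can therefore only turn rays $(y,\infty)$ into $[y,\infty)$, which happens at most once per state. One of its $n+1$ relaxations changes nothing, and the region is stable from then on.
\end{proofapp}

\begin{proofapp}{Lemma~\ref{le:cost}}
A relaxation, and the construction of $H$, take polynomially many operations. The numbers $\ell_t$ are obtained from the numbers $p_s$ by $n$ Bellman--Ford steps, which propagate maxima along the maps $g_e^{-1}$.

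To compute $k_t$, introduce a variable $z_{j,s}$ whenever $0\le j\le n$ and $H$ has a walk of length $j$ from $s$ to $t$. Write $y=z_{0,t}$. Maximize $y$ subject to
\[
y\le u_t,\qquad z_{j+1,s}\le g_e(z_{j,s'})\ \text{ for edges $e$ from $s$ to $s'$},\qquad z_{j,t}\ge y ,
\]
each constraint being imposed whenever its variables exist. Every solution has $z_{j,s}\le g_w(y)$ for all walks $w$ of length $j$ from $s$ to $t$, and hence $y\in C_t$. Conversely, if $y\in C_t$ and $y\le u_t$, then taking for $z_{j,s}$ the least such $g_w(y)$ gives a solution. So the optimum is $k_t$, and the program is infeasible exactly when $k_t=-\infty$. It has two variables per inequality, so~\cite{DKNOV24} applies.

We finally bound the bit lengths. The number $\ell_t$ is the image of a point of $P$ under at most $n$ pieces of labels. A finite $k_t$ is either $u_t$ or the right endpoint of $C_t$, and the latter is the unique fixed point of some $g_w$ with $|w|\le n$. A finite infimum of $f^{-1}(V)$ is either a break point or the preimage of $\inf V$ under a piece of positive slope. Hence each infimum which occurs arises from an input number, a point of $P$, or such a fixed point, by polynomially many applications of pieces and their inverses. Each application increases the bit length by at most a constant multiple of the input length.
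\end{proofapp}

\begin{proofapp}{Lemma~\ref{le:lasso}}
Let $(s_i,x_i)_{i\in\Nat}$ be an accepting run. If there are $i\le k<j$ with $s_i=s_j$, $s_k\in F$ and $x_j\ge x_i$, then the path from $i$ to $j$ is the required cycle. Assume there are none, and let $t$ be visited infinitely often. Then each energy at $t$ is strictly larger than all sufficiently late energies at $t$. So the energies at $t$ converge to their infimum $m_t$, and all of them exceed it.

Suppose that $m_t\in P$ for some such $t$. Given $y>m_t$, choose a visit to $t$ with energy at most $y$, and follow the run from there through $F$ to a later visit to $t$. The same path, started with energy $y$, ends above $m_t$. So $(t,(m_t,\infty))$ is recurrent, and the run meets $W$.

Otherwise every $m_t$ lies in a cell. If a transition $(t,f,t')$ is used infinitely often, then $f$ is affine on the cell of $m_t$, and $f(m_t)=m_{t'}$ by continuity. The transitions used infinitely often contain an accepting cycle $\pi$, say at $s$. Then $f_\pi(m_s)=m_s$, and the run visits $s$ with an energy above $m_s$.
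\end{proofapp}

\begin{proofapp}{Lemma~\ref{le:slide}}
Let $(s_i,x_i)_{0\le i\le k}$ be the run along $\pi$ from $(s_0,x_0)=(s,x)$. If $x_i\in P$ for some $i<k$, then going once around $\pi$ from $s_i$ shows that $(s_i,[x_i,\infty))$ is recurrent, so $(s,x)\in W$.

Otherwise each $x_i$ with $i<k$ lies in a cell $I_i$. Let $h_i:\Real\to\Real$ be the composite of the affine maps which the first $i$ labels have on these cells, with $h_0$ the identity. The set of $y$ with $h_i(y)\in I_i$ for all $i<k$ is an open interval $(\alpha,\beta)$ containing $x$, with $\alpha\ge0$. For $y$ in this interval, the run along $\pi$ from $(s,y)$ has the energies $h_i(y)$. Let $a$ be the slope of $h_k$.

\emph{Case $a\le1$.} Then $h_k(y)\ge y$ for all $y\in(\alpha,x]$. For some $i<k$, the map $h_i$ has positive slope and sends $\alpha$ to the left endpoint $p\in P$ of $I_i$. Given $z>p$, choose $y\in(\alpha,x]$ with $h_i(y)\le z$. Going around $\pi$ from $(s_i,z)$, we reach $s$ with energy at least $h_k(y)\ge y$, and then $s_i$ with energy at least $h_i(y)>p$. So $(s_i,(p,\infty))$ is recurrent. As $x_i>p$, we get $(s,x)\in W$.

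\emph{Case $a>1$.} Now all $h_i$ have positive slope. Let $y\in(x,\beta)$; we show that $(s,y)\in W$. For $z\in[y,\beta)$ we have $h_k(z)\ge z+(a-1)(y-x)$. So iterating $\pi$ from $y$ yields an energy of at least $\beta$ if $\beta<\infty$, and arbitrarily large energies if $\beta=\infty$.

If $\beta<\infty$, then for some $i<k$ the number $p=h_i(\beta)\in P$ is the right endpoint of $I_i$. By monotonicity, $\pi$ leads from $(s,\beta)$ to $s_i$ with energy at least $p$. Likewise, it leads from $(s_i,p)$ to $s$ with energy at least $h_k(\beta)>\beta$. So $(s_i,[p,\infty))$ is recurrent, and $(s,y)$ can reach it.

If $\beta=\infty$, then every $I_i$ is the unbounded cell, and $a$ is the product of the final slopes along $\pi$. Decomposing $\pi$ into simple cycles, we find one whose product exceeds $1$. So $K_t$ is defined for a state $t$ on $\pi$. From $(t,K_t)$, iterating $\sigma_t$ gives arbitrarily large energies. These remain arbitrarily large after going around $\pi$, whose final slopes are positive. So $(t,[K_t,\infty))$ is recurrent, and again $(s,y)$ can reach it.

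Thus $\inf W_s\le x$. Either $(s,x)\in W$, or $\inf W_s=x$. In the latter case $\pi$ shows that $(s,[\inf W_s,\infty))$ is recurrent, so $(s,x)\in W'$.
\end{proofapp}

\begin{proofapp}{Lemma~\ref{le:minsky}}
Halting of two-counter machines over $\Nat$ is undecidable~\cite{Min67}. Represent counter values $(a,b)$ by the test-machine counters $(N,0)$ with $N=2^a3^b$.

For constants $k,k'\ge1$, consider a loop which subtracts $k$ from the first counter and adds $k'$ to the second, followed by $\mathsf{zero}_1$. From $(N,0)$ this can be completed exactly when $k$ divides $N$, and the result is $(0,k'N/k)$. A similar loop moves the result back. We can thus multiply $N$ by $2$ or $3$, and divide it by $2$ or $3$ when this is possible. To check that $k\in\{2,3\}$ does not divide $N$, guess $0<j<k$, subtract $j$, use the gadget with $k'=k$, and add $j$ again. These operations simulate increments, decrements and zero tests.

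For the second claim, add loops at the final state which increment and decrement either counter.
\end{proofapp}

\begin{proofapp}{Lemma~\ref{le:balance}}
Fix $i$. For a prefix of the word, let $\kappa$ be the number of moves $L_i$ and $D_i$ in it minus the number of moves $A_i$. The weight of the prefix is $q_i^{E\kappa}$ times the $E$th power of a rational of $q_i$-valuation $0$. That power is $1$ modulo $q_i$, since $q_i-1$ divides $E$.

Call the first deposit of the word and the three tops \emph{special}. Their terms have valuation $E\kappa-1$ at $q_i$, and $\kappa=0$ at the first of them. Every other deposit is $q_i$-integral and lies in a pass, during which $\kappa$ does not increase. So its term has valuation at least $E\kappa$, with $\kappa$ taken at the top of that pass. Hence the least valuation $m$ of any term is negative and is attained only by special terms.

After division by $q_i^m$, the terms of valuation $m$ are congruent modulo $q_i$ to a common unit times their numerators, which are taken from $(-3,1,1,1)$. If the value is $q_i$-integral, these numerators sum to $0$ modulo $q_i$. As $q_i\ge5$, no non-empty proper subfamily does so. Thus all four special terms have valuation $m$, and $\kappa=0$ at all tops. Conversely, if $\kappa=0$ at all tops, then the four special terms have valuation $-1$ and a $q_i$-integral sum, and all other terms are $q_i$-integral.

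For $r_i$, let $\kappa'$ be the number of moves $A_i$ minus the number of moves $D_i$, and let the three markers be special. We have $\kappa'=0$ at the first marker and at the one deposit before it, and $\kappa'$ does not decrease during a pass. No non-empty proper subfamily of $(1,-2,1)$ sums to $0$ modulo $r_i$. The same argument shows that the value is $r_i$-integral exactly when $\kappa'=0$ at all markers.

Finally, consider the numbers of moves with index $i$ in the six successive parts of the word: the initial moves $L$, pass $0$, the first factor from $\Delta$, pass $1$, the second factor from $\Delta$, and pass $2$. The conditions on $\kappa$ and $\kappa'$ together say that each of these numbers equals the previous one. This holds for all $i$ exactly when the word is balanced.
\end{proofapp}

\begin{proofapp}{Lemma~\ref{le:guess}}
All five maps preserve dyadic numbers. We generate $x=m/2^k\in[-B,B]$ by induction on $k$. For $k=0$, use $x\mapsto x\pm1$. For $k\ge1$, choose $d\in\{-1,0,1\}$ so that $3$ divides $m-d2^k$. Then $x'=\frac23(x-d)$ is an integer multiple of $2^{-(k-1)}$, satisfies $|x'|\le\frac23(B+1)\le B$, and has $\frac32x'+d=x$.
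\end{proofapp}

\end{document}
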